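\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title[Components of representations in $\Sp(4,\RR)$]
{Counting components of surface group representations in $\Sp(4,\RR)$
by explicit deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a closed oriented surface $X$ whose genus $g$ is at least $2$, and write
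$\pi=\pi_1(X)$. The homomorphisms $\pi\to\Sp(4,\RR)$, or
{\bf representations}, form a closed subspace $\cX$ of $\Sp(4,\RR)^{2g}$.
Each of them determines a flat symplectic vector bundle on $X$. The first Chern
number of this bundle, for any compatible complex structure, is the
{\bf degree} of the representation. It is locally constant on $\cX$, and its
absolute value is at most $2g-2$ (\cite{DT,Tu}). Write $\cX(d)$ for the part of
$\cX$ where the degree equals $d$. We give a short proof of the following
theorem of Garc\'{\i}a-Prada and Mundet i Riera \cite[Theorem 1.1]{GM}.

\begin{theorem}\label{thm:main}
{\rm (1)} For $|d|<2g-2$, the space $\cX(d)$ is non-empty and connected.

{\rm (2)} For $|d|=2g-2$, the space $\cX(d)$ has exactly
$3\cdot 2^{2g}+2g-4$ connected components.
\end{theorem}

The earlier proofs pass to the moduli space $\cM(d)$ of {\bf Higgs bundles} and
apply Hitchin's Morse-theoretic method \cite{Hi1,Hi2}. Gothen \cite{Go}
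classified the local minima of the Hitchin function, at smooth and at singular
points, and counted the components of $\cM(d)$ for $d=0$ and $|d|=2g-2$. In the
other degrees the minima form a moduli space of {\bf quadratic pairs}. Its
connectedness is proved in \cite{GM} by deformation theory, together with a
dimension estimate for every vanishing pattern of the discriminant. Gothen and
Oliveira \cite{GO1} gave a second proof, by wall-crossing and their study
\cite{GO2} of singular Hitchin fibres.

We also use Higgs bundles, but we need neither the classification of minima nor
a study of the moduli spaces of quadratic pairs. We write down a few families of
Higgs bundles and use the Zariski openness of semistability. By duality we may
take $d\leq 0$, and we prove the following two statements.

\begin{theorem}\label{thm:nonmax}
If $2-2g<d\leq 0$, then $\cM(d)$ is non-empty and connected.
\end{theorem}

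\begin{theorem}\label{thm:max}
The space $\cM(2-2g)$ has exactly $3\cdot 2^{2g}+2g-4$ connected components.
\end{theorem}

Theorem \ref{thm:nonmax} is proved in Section \ref{sec:nonmax}. An extremal
argument removes one half of the Higgs field; it takes the place of Morse theory.
A local regluing makes the zeros of the discriminant simple, so no singular
spectral curve or special stratum has to be examined. The Higgs bundle then lies
on a connected Prym variety, and all these Prym varieties meet one fixed
connected family of direct sums. Theorem \ref{thm:max} is deduced from the same
lemmas in Section \ref{sec:max}.

Several ideas come from earlier work. Degenerating to a graded object and then
leaving it through an extension in the opposite direction is modelled on
Simpson's connectedness argument for complex groups \cite[II, \S 11]{Si2}. The
graded objects we meet are fixed points of Hitchin's circle action, of the kind
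studied in \cite{Go}. Prym varieties are used to describe generic quadratic pairs
in both \cite{GM} and \cite{GO1}. The Riemann--Roch comparison in
Section \ref{ss:rank} is a shorter form of one in \cite[\S 5.1]{GM}. The
invariants which separate the components in Theorem \ref{thm:max} are Gothen's
(see also \cite{BGG}).

We take three things from the literature: the theorems of Richardson and Luna on
closed orbits (Section \ref{sec:rep}), the foundations of non-abelian Hodge
theory (Theorem \ref{thm:hodge}), and classical facts on smooth double covers of
curves (Section \ref{ss:prym}). The first two identify the components of
$\cX(d)$ with those of $\cM(d)$. Hence Theorems \ref{thm:nonmax} and
\ref{thm:max} imply Theorem \ref{thm:main}.

\section{Reductive and arbitrary representations}\label{sec:rep}

Call a representation {\bf reductive} when its image has reductive Zariski
closure. Let $\cX^+(d)\subset\cX(d)$ consist of the reductive representations,
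and let $\cR(d)$ be its quotient by conjugation. By Richardson
\cite[Theorem 11.4]{Ri}, the reductive representations are those whose
conjugation orbit is closed. By Luna \cite[Theorem 2.7]{Lu}, the closure of each
orbit contains exactly one closed orbit, and the resulting map
$r:\cX(d)\to\cR(d)$ is continuous. The following consequence was observed in
\cite[\S 2]{GM}.

\begin{prop}
The map $r$ induces a bijection on connected components.
\end{prop}

\begin{proof}
A fibre of $r$ is a union of orbit closures which share a closed orbit. It is
connected because $\Sp(4,\RR)$ is. Moreover $r$ is a quotient map, since its
restriction to $\cX^+(d)$ is one. A quotient map with connected fibres is
bijective on components.
\end{proof}

\section{Higgs bundles for $\Sp(4,\RR)$}\label{sec:higgs}

\subsection{Families and the moduli space}

Give $X$ a complex structure, with canonical bundle $K$. We often omit the sign
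$\otimes$ between line bundles. An {\bf $\Sp(4,\RR)$-Higgs bundle} of degree $d$,
which we call a {\bf triple} for short, is $\xi=(V,\beta,\gamma)$, where $V$ is a
holomorphic bundle of rank $2$ and degree $d$, and
$$\beta\in H^0(S^2V\otimes K),\qquad \gamma\in H^0(S^2V^*\otimes K).$$
It is {\bf semistable} if $E=V\oplus V^*$ has no subbundle of positive degree
which is invariant under
$$\Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}:E\to E\otimes K,$$
and {\bf unstable} otherwise. The involution
$(V,\beta,\gamma)\mapsto(V^*,\gamma,\beta)$ preserves semistability and reverses
the degree. \emph{From now on $d\leq 0$.}

The following facts are standard. Part (i) is in \cite{Ni} and part (ii) in
\cite{Sc}. Part (iii) is the correspondence of Corlette, Donaldson, Hitchin and
Simpson \cite{Co,Do,Hi1,Si1}; see \cite[\S\S 2--3]{GGM} for real groups.

\begin{theorem}\label{thm:hodge}
{\rm (i)} Semistability is a Zariski open condition in algebraic families.

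{\rm (ii)} Semistable triples of degree $d$ have a moduli scheme $\cM(d)$ of
finite type. That is, every algebraic family of them induces a morphism from its
base to $\cM(d)$, compatibly with pull-back, and $\cM(d)$ is universal with this
property. Every closed point of $\cM(d)$ comes from a semistable triple.

{\rm (iii)} With its analytic topology, $\cM(d)$ is homeomorphic to $\cR(d)$.
\end{theorem}

By a {\bf family} we mean a holomorphic family over a reduced complex space.
Locally on its base, such a family is pulled back from an algebraic one, by means
of a Quot scheme (cf.\ \cite[I, \S 5]{Si2}). So its unstable locus is a closed
analytic subset, whose complement maps continuously to $\cM(d)$. We call two
semistable triples {\bf equivalent} if they are joined by a finite chain of
families of semistable triples over connected bases. We say that a complex
manifold $S$ {\bf parametrizes} triples if an isomorphism class of triples is
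assigned to each point of $S$, and locally on $S$ this assignment comes from a
family.

\begin{lemma}\label{lem:family}
{\rm (i)} If a connected complex manifold $S$ parametrizes triples, then the
semistable ones form an open subset of $S$ and are all equivalent.

{\rm (ii)} The equivalence classes of degree $d$ correspond bijectively to the
connected components of $\cM(d)$.
\end{lemma}

\begin{proof}
The complement of a closed analytic subset of $S$ is empty or connected, which
gives (i). Equivalent triples lie in the same component of $\cM(d)$ by
continuity. Conversely, the characteristic function of an equivalence class is
locally constant in every algebraic family of semistable triples. By the
universal property it descends to a morphism $\cM(d)\to\{0,1\}$. So inequivalent
triples lie in different components.
\end{proof}

In particular, a small deformation of a semistable triple is semistable and
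equivalent to it. We use this without further comment.

\subsection{Line subbundles and semistability}

Given a line subbundle $L\subset V$, we always write
$$M=V/L,\qquad l=\deg L,\qquad m=\deg M,$$
so that $l+m=d$. In a smooth splitting $V=L\oplus M$ we have
\begin{equation}\label{eq:matrices}
\dbar_V=\begin{pmatrix}\dbar_L&e\\ a&\dbar_M\end{pmatrix},\qquad
\beta=\begin{pmatrix}b_0&b_1\\ b_1&b_2\end{pmatrix},\qquad
\gamma=\begin{pmatrix}c_2&c_1\\ c_1&c_0\end{pmatrix},
\end{equation}
with $e\in\Omega^{0,1}(LM^{-1})$ and $a=0$. Here $b_0,b_1,b_2$ are smooth
sections of $L^2K$, $LMK$, $M^2K$, and $c_0,c_1,c_2$ are smooth sections of
$M^{-2}K$, $L^{-1}M^{-1}K$, $L^{-2}K$. Later we shall also use non-zero
$a\in\Omega^{0,1}(L^{-1}M)$. For arbitrary $e$ and $a$, the sections $\beta$ and
$\gamma$ are holomorphic exactly when
\begin{equation}\label{eq:holo}
\begin{aligned}
\dbar b_2&=-2ab_1,&\qquad \dbar b_1&=-eb_2-ab_0,&\qquad \dbar b_0&=-2eb_1,\\
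\dbar c_2&=2ac_1,& \dbar c_1&=ec_2+ac_0,& \dbar c_0&=2ec_1.
\end{aligned}
\end{equation}
The next criterion is well known (cf.\ \cite[\S 3.3]{BGG}).

\begin{lemma}\label{lem:criterion}
A triple of degree $d\leq0$ is unstable if and only if either $\beta=0$ and
$d<0$, or some line subbundle $L\subset V$ satisfies one of the following:
\begin{itemize}
\item[\rm (U1)] $b_2=0$, $b_1=0$ and $m<0$;
\item[\rm (U2)] $c_2=0$, $c_1=0$ and $l>0$;
\item[\rm (U3)] $b_2=0$, $c_2=0$ and $l>m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L^\perp\cong M^{-1}$ be the annihilator of $L$ in $V^*$. The four conditions
say, in order, that $V^*$, $L^\perp$, $L$ or $L\oplus L^\perp$ is
$\Phi$-invariant and has positive degree.

Conversely, suppose that $(E,\Phi)$ is unstable, and let $W$ be the first term of
its Harder--Narasimhan filtration. The automorphism $\diag(1,-1)$ of
$V\oplus V^*$ conjugates $\Phi$ to $-\Phi$, so it preserves $W$. Thus
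$W=W'\oplus W''$ with $W'\subset V$ and $W''\subset V^*$. The natural symplectic
form on $E$ gives a morphism $(W,\Phi)\to(W^*,-\Phi^{\top})$ from a semistable
Higgs bundle of positive slope to one of negative slope. This morphism vanishes,
so $W''$ annihilates $W'$. As $d\leq0$ excludes $W=V$, the bundle $W$ is one of
the four above.
\end{proof}

\subsection{Split triples}

Given a triple $\xi$ and a line subbundle $L\subset V$, let $i$ be the largest
index with $b_i\neq0$ and $j$ the largest index with $c_j\neq 0$. By
\eqref{eq:holo}, $b_i$ and $c_j$ are holomorphic, and they do not depend on the
splitting. Define $\gr_L\xi$ to be the triple with bundle $L\oplus M$ whose only
non-zero entries are $b_i$ and $c_j$. If $\beta$ or $\gamma$ is zero, it stays
zero.

\begin{lemma}\label{lem:gr}
If $\xi$ and $\gr_L\xi$ are both semistable, then they are equivalent.
\end{lemma}

\begin{proof}
For $t\in\CC$, replace $e$ by $te$, $b_k$ by $t^{i-k}b_k$ for $k\leq i$, and
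$c_k$ by $t^{j-k}c_k$ for $k\leq j$. Since $a=0$, the equations \eqref{eq:holo}
still hold. This family over $\CC$ has $\xi$ at $t=1$ and $\gr_L\xi$ at $t=0$, so
Lemma \ref{lem:family} applies.
\end{proof}

\begin{lemma}\label{lem:split}
{\rm (i)} For $k=1,2$, let $L_k$ be a line bundle of degree $\leq0$ and let
$s_k\in H^0(L_k^2K)$, with $s_k\neq0$ if $\deg L_k<0$. Then
$(L_1\oplus L_2,\,s_1\oplus s_2,\,0)$ is semistable.

{\rm (ii)} Let $V=L\oplus M$ with $l>m$ and $l+m\leq 0$. A triple on $V$ is
semistable if it has one of the following types:
\begin{itemize}
\item {\bf type A}: the non-zero entries are $b_2$ and $c_2$, and $l>0$;
\item {\bf type B}: the non-zero entries are $b_1$ and $c_2$;
\item {\bf type C}: the non-zero entries are $b_2$ and $c_1$, and $l>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case $(E,\Phi)$ is a direct sum of chains of total degree zero, where a
chain is a sum of line bundles, each mapped non-trivially to the next (twisted by
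$K$) and the last to zero. The invariant subbundles of a chain are its tails, so
it is enough to check that no tail has positive degree. In (i) the chains are
$L_k^{-1}\to L_k$ or single line bundles of degree zero. In (ii) we have $m<0$,
and the chains and the degrees of their proper tails are as follows:
$$\begin{array}{lll}
\text{A:}& L\to L^{-1}\ \text{ and }\ M^{-1}\to M, \qquad& -l,\quad m;\\
\text{B:}& M^{-1}\to L\to L^{-1}\to M, & m,\quad m-l,\quad m;\\
\text{C:}& L\to M^{-1}\to M\to L^{-1}, & -l,\quad m-l,\quad -l.
\end{array}$$
All these degrees are negative.
\end{proof}

\section{Quadratic pairs and their discriminants}\label{sec:pairs}

A {\bf quadratic pair} $(V,\beta)$ is a triple with $\gamma=0$. The line bundle
$P=\det V\otimes K$ has degree $d+2g-2$, and the {\bf discriminant} of the pair
is $-\det\beta\in H^0(P^2)$.

\subsection{Pairs on line bundles}

For $k\geq1-g$, let $\Sigma_k$ be the set of isomorphism classes of $(L,s)$,
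where $L$ is a line bundle of degree $k$ and $0\neq s\in H^0(L^2K)$.

\begin{lemma}\label{lem:sigma}
Taking the divisor of $s$ makes $\Sigma_k$ an unramified covering of degree
$2^{2g}$ of the symmetric product $S^{2k+2g-2}X$. Thus $\Sigma_{1-g}$ has
$2^{2g}$ points. For $k>1-g$, the complex manifold $\Sigma_k$ is connected.
\end{lemma}

\begin{proof}
Automorphisms of $L$ rescale $s$, so $(L,s)$ is determined by $L$ and the divisor
of $s$. Hence $\Sigma_k$ is the pull-back, under the Abel--Jacobi map, of the
connected covering $\Pic^kX\to\Pic^{2k+2g-2}X$, $L\mapsto L^2K$. In positive
degree the Abel--Jacobi map is onto on fundamental groups, so the pull-back is
connected.
\end{proof}

The universal divisor and a Poincar\'e bundle give families of such $(L,s)$
locally on $\Sigma_k$.

\subsection{Separating the zeros of the discriminant}

\begin{lemma}\label{lem:simple}
A quadratic pair with $\det\beta\neq0$ is the central member of a family of
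quadratic pairs over a ball, almost all of which have a discriminant with only
simple zeros.
\end{lemma}

\begin{proof}
Choose small open discs with disjoint closures, centred at the zeros of
$\det\beta$. Let $U$ be their union, and let $U'$ be a union of smaller closed
concentric discs. Trivialize $V$ and $K$ near $\overline U$, so that $\beta$
becomes a symmetric matrix $b(z)$ whose inverse is bounded on $U\setminus U'$.
For a small constant symmetric matrix $q$, the binomial series defines
$$h_q=(1+qb^{-1})^{1/2}\qquad\text{on }U\setminus U'.$$
Term by term we have $b\,h_q^{\top}=h_q\,b$, and therefore
$h_q\,b\,h_q^{\top}=h_q^2\,b=b+q$. Glue $V|_{X\setminus U'}$ to $U\times\CC^2$ by
$h_q$. Then $\beta$ on $X\setminus U'$ and $b+q$ on $U$ fit together. We obtain
quadratic pairs $(V_q,\beta_q)$, depending holomorphically on $q$, with
$(V_0,\beta_0)=(V,\beta)$.

The map $(z,q)\mapsto b(z)+q$ is a submersion to $S^2\CC^2\cong\CC^3$. By Sard's
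theorem, for almost every $q$ the curve $z\mapsto b(z)+q$ misses the origin and
is transverse to the rest of the cone $\{\det=0\}$. For such $q$ all zeros of
$\det\beta_q$ are simple.
\end{proof}

\subsection{Prym varieties}\label{ss:prym}

The isomorphism $V\cong V^*\otimes\det V$ identifies the sections $\beta$ with
the traceless maps $\theta:V\to V\otimes P$. In the notation of
\eqref{eq:matrices},
\begin{equation}\label{eq:theta}
\theta=\begin{pmatrix}-b_1&b_0\\ -b_2&b_1\end{pmatrix},\qquad
\theta^2=-\det\beta\cdot\mathrm{Id}.
\end{equation}
In particular, $L$ is $\theta$-invariant if and only if $b_2=0$.

Now fix a non-trivial line bundle $P$ and a non-zero section
$\Delta\in H^0(P^2)$ whose divisor $D$ is reduced, possibly empty. The equation
$y^2=\Delta$ in the total space of $P$ defines a smooth connected double cover
$p:Y\to X$, with involution $\sigma$. We use two classical facts.
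\begin{itemize}
\item The map $F\mapsto(p_*F,p_*y)$ is a bijection from $\Pic Y$ to the
isomorphism classes of $(V,\theta)$, where $V$ has rank $2$ and
$\theta:V\to V\otimes P$ has characteristic polynomial $y^2-\Delta$. Moreover
$\det p_*F\cong\Nm(F)\otimes P^{-1}$ (\cite[Proposition 3.6 and \S 4]{BNR}).
\item Each fibre of the norm map $\Nm:\Pic Y\to\Pic X$ is a complex manifold. It
is connected if $D\neq0$, and has two components if $D=0$ (\cite[\S 3]{Mu}).
\end{itemize}

\begin{lemma}\label{lem:prym}
The manifold $T=\Nm^{-1}(P^2K^{-1})$ parametrizes exactly those quadratic pairs
for which $\det V\otimes K\cong P$ and $\det\beta$ has divisor $D$. The
isomorphism class of such a pair determines the point of $T$ up to $\sigma^*$.
\end{lemma}

\begin{proof}
Given such a pair, choose an isomorphism $\det V\otimes K\cong P$ which takes
$-\det\beta$ to $\Delta$. It is unique up to sign. Then $(V,\theta)$ corresponds
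to some $F\in T$, and $(V,-\theta)$ to $\sigma^*F$. Conversely, $F\in T$ and an
isomorphism $\det p_*F\otimes K\cong P$ give a pair. Changing the isomorphism
rescales $\beta$, which can be undone by a scalar automorphism of $V$. Applying
this construction to a Poincar\'e bundle gives families locally on $T$.
\end{proof}

\section{Proof of Theorem \ref{thm:nonmax}}\label{sec:nonmax}

Let $2-2g<d\leq0$ and let $\cC$ be an equivalence class of semistable triples of
degree $d$. We find in $\cC$, one after another:
\begin{itemize}
\item a quadratic pair (Section \ref{ss:gamma});
\item a quadratic pair with $\det\beta\neq0$ (Section \ref{ss:rank});
\item a member of a fixed non-empty connected family (Section \ref{ss:diag}).
\end{itemize}
By Lemma \ref{lem:family} this proves the theorem.

\subsection{Removing $\gamma$}\label{ss:gamma}

\begin{prop}\label{prop:gamma}
The class $\cC$ contains a triple with $\gamma=0$.
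\end{prop}

\begin{proof}
Suppose not, and let $\xi=(V,\beta,\gamma)\in\cC$. Lemma \ref{lem:family},
applied to the family $(V,\beta,t\gamma)$, shows that $(V,\beta,0)$ is unstable.
In Lemma \ref{lem:criterion} only (U2) and (U3) involve $\gamma$. So there is a
line subbundle $L\subset V$ such that
\begin{equation}\label{eq:alt}
l>0,\qquad\text{or}\qquad b_2=0\ \text{ and }\ l>m.
\end{equation}
In both cases $l>m$ and $m<0$. Any other line subbundle maps non-trivially to
$M$, so $L$ is the unique line subbundle of $V$ of largest degree.

As $\xi$ is semistable, (U1) fails, so $i\geq1$. If $i=1$, the failure of (U3)
gives $j=2$. If $i=2$, then $l>0$ by \eqref{eq:alt}, and the failure of (U2)
gives $j\geq1$. Thus $\gr_L\xi$ has type A, B or C, and it belongs to $\cC$ by
Lemmas \ref{lem:gr} and \ref{lem:split}.

Now choose $\xi\in\cC$ with $l$ as small as possible (recall that $l>d/2$) and,
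subject to this, with $i+j$ as large as possible. We may replace $\xi$ by
$\gr_L\xi$. In type B we then have $H^0(M^2K)=0$, because otherwise adding a
small holomorphic $b_2$ would increase $i+j$. Likewise $H^0(L^{-2}K)=0$ in type
C.

We claim that there is a non-zero class $[a]\in H^1(L^{-1}M)$ such that
\begin{equation}\label{eq:obstruction}
[ab_1]=0\ \text{ in }H^1(M^2K),\qquad [ac_1]=0\ \text{ in }H^1(L^{-2}K).
\end{equation}
By Riemann--Roch, $h^1(L^{-1}M)=l-m+g-1>0$. In type A we have $b_1=0$ and
$c_1=0$, so any non-zero class will do. In type B only the first condition
matters. Here $h^1(M^2K)=-2m-g+1$, and
$$h^1(L^{-1}M)-h^1(M^2K)=2g-2+d>0.$$
In type C only the second condition matters. Here $h^1(L^{-2}K)=2l-g+1$, and
$$h^1(L^{-1}M)-h^1(L^{-2}K)=2g-2-d>0.$$
This proves the claim.

By \eqref{eq:obstruction} there are smooth sections $u$ of $M^2K$ and $v$ of
$L^{-2}K$ with $\dbar u=-2ab_1$ and $\dbar v=2ac_1$. By \eqref{eq:holo}, the
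formulas
$$\dbar_{V_t}=\begin{pmatrix}\dbar_L&0\\ ta&\dbar_M\end{pmatrix},\qquad
\beta_t=\begin{pmatrix}0&b_1\\ b_1&b_2+tu\end{pmatrix},\qquad
\gamma_t=\begin{pmatrix}c_2+tv&c_1\\ c_1&0\end{pmatrix}$$
define a family of triples $\xi_t$ with $\xi_0=\xi$. For small $t\neq0$ we have
$\xi_t\in\cC$, and $V_t$ is a non-split extension
$$0\to M\to V_t\to L\to0.$$
A line subbundle of $V_t$ either equals $M$, or maps to $L$ by a non-zero map
which is not an isomorphism. In both cases its degree is less than $l$. This
contradicts the choice of $\xi$.
\end{proof}

\subsection{Making the discriminant non-zero}\label{ss:rank}

Consider any semistable triple with $\beta\neq0$ and $\det\beta=0$. The image of
$\beta$ generates $L\otimes K$ for a line subbundle $L\subset V$, and by symmetry
$\beta=b_0\in H^0(L^2K)$. Since $b_0\neq0$ and (U1) fails,
\begin{equation}\label{eq:rankone}
l\geq1-g\qquad\text{and}\qquad m\geq0.
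\end{equation}
This holds in every degree $d\leq0$.

\begin{prop}\label{prop:rank}
The class $\cC$ contains a quadratic pair with $\det\beta\neq0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:gamma} there is some $\xi=(V,\beta,0)\in\cC$.
Riemann--Roch gives
$$h^0(S^2V\otimes K)\geq3(d+g-1).$$
If $\beta=0$, then $d=0$, so this number is positive and we can perturb $\beta$.
Hence we may assume that $\beta\neq0$ and $\det\beta=0$. Let $L$ be as above. We
look for a section $\beta'$ of $S^2V\otimes K$ outside $H^0(L^2K)$.

If $m>0$, then $d\geq l+1$. As $l+g\geq1$,
$$h^0(S^2V\otimes K)\geq3(l+g)>2(l+g)-1=\deg(L^2K)+1\geq h^0(L^2K),$$
so $\beta'$ exists. If $m=0$, then $\gr_L\xi=(L\oplus M,\,b_0\oplus0,\,0)$ lies
in $\cC$ by Lemmas \ref{lem:gr} and \ref{lem:split}(i). We replace $\xi$ by it
and take $0\neq\beta'\in H^0(M^2K)$, a space of dimension at least $g-1$.

In both cases the entries $b_1',b_2'$ of $\beta'$ are not both zero, so
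$$\det(\beta+t\beta')=t\,b_0b_2'+t^2\bigl(b_0'b_2'-(b_1')^2\bigr)$$
is a non-zero polynomial in $t$. For small $t\neq0$, the pair
$(V,\beta+t\beta')$ is as required.
\end{proof}

\subsection{Diagonal pairs}\label{ss:diag}

Put $d_1=\lceil d/2\rceil$ and $d_2=\lfloor d/2\rfloor$, so that
$1-g<d_1\leq0$ and $1-g\leq d_2\leq0$. Fix a connected component $\Sigma'$ of
$\Sigma_{d_2}$. By Lemma \ref{lem:sigma}, the manifold
$\Sigma_{d_1}\times\Sigma'$ is non-empty and connected. It parametrizes the pairs
\begin{equation}\label{eq:diag}
(L_1\oplus L_2,\,s_1\oplus s_2),\qquad
(L_1,s_1)\in\Sigma_{d_1},\quad(L_2,s_2)\in\Sigma',
\end{equation}
which are semistable by Lemma \ref{lem:split}(i). They therefore lie in a single
class $\cC_0$. In particular $\cM(d)$ is non-empty.

By Proposition \ref{prop:rank} and Lemma \ref{lem:simple}, the class $\cC$
contains a pair $(V,\beta)$ whose discriminant has a reduced divisor $D$. Its
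degree is $2d+4g-4>0$. Divide the points of $D$ into two divisors $D_1,D_2$ with
$\deg D_k=2d_k+2g-2$. Since $\Sigma'$ covers the symmetric product, there is
$(L_2,s_2)\in\Sigma'$ with divisor $D_2$. Put $L_1=\det V\otimes L_2^{-1}$. Then
$$L_1^2K\cong P^2\otimes(L_2^2K)^{-1}\cong\cO(D_1),$$
so $L_1^2K$ has a section $s_1$ with divisor $D_1$. The resulting pair
\eqref{eq:diag} has the same $P$ and the same $D$ as $(V,\beta)$. By Lemma
\ref{lem:prym} both pairs are parametrized by $T$, which is connected because
$D\neq0$. Hence $\cC=\cC_0$, and Theorem \ref{thm:nonmax} is proved. \qed

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

Let $d=2-2g$ and let $\xi=(V,\beta,\gamma)$ be semistable. Then $\beta\neq0$ by
Lemma \ref{lem:criterion}. Moreover $\det\beta\neq0$, since otherwise
\eqref{eq:rankone} would give $d\geq1-g$. As $\deg P=0$, the section $\det\beta$
vanishes nowhere and $P^2\cong\cO$. There are $2^{2g}$ such line bundles $P$, and
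$P$ is constant in connected families. We count the equivalence classes for each
$P$.

\subsection{Triples with $P$ non-trivial}

Fix a trivialization $\Delta$ of $P^2$. Every triple with this $P$ and with
$\det\beta\neq0$ is semistable. Indeed, $\theta$ has no invariant line subbundle,
because the eigenvalue would trivialize $P$. So every line subbundle has
$b_2\neq0$, which gives $m\geq1-g$ and $l\leq1-g<0$. None of (U1)--(U3) can hold.

It follows that $\xi$ is equivalent to $(V,\beta,0)$. By Lemma \ref{lem:prym}
these pairs are parametrized by $T=\Nm^{-1}(K^{-1})$, which has two components.
So there are at most two classes.

If $K^{1/2}$ is a square root of $K$, then $\sigma^*$ fixes the point
$p^*K^{-1/2}$ of $T$, and hence preserves both components. Each triple therefore
determines a component of $T$. In a family, the isomorphism
$\det V\otimes K\cong P$ taking $-\det\beta$ to $\Delta$ can be chosen
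holomorphically, locally on the base. The point $F\in T$ is the eigenbundle of
$p^*\theta$ for the everywhere simple eigenvalue $y$, so it varies
holomorphically too. Thus the component of $T$ is constant in connected families,
and there are exactly two classes.

\subsection{Triples with $P$ trivial}

Now $\theta$ is an endomorphism of $V$ with two distinct constant eigenvalues.
Let $V=L\oplus M$ be the decomposition into eigenbundles, ordered so that
$l\geq m$. By \eqref{eq:theta}, the only non-zero entry of $\beta$ is $b_1$, and
it identifies $M$ with $L^{-1}K^{-1}$. The eigenbundles vary holomorphically in
families, locally on the base, so $l$ is constant on each class.

\smallskip
\noindent{\bf Case 1:} $l=m=1-g$. The bundle $V$ is semistable of negative
degree and $\beta$ is invertible. By Lemma \ref{lem:criterion}, the triple is
semistable for every $\gamma$, so it is equivalent to $(V,\beta,0)$. These pairs
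are parametrized by $L\in\Pic^{1-g}X$. We get one class.

\smallskip
\noindent{\bf Case 2:} $l>m$. Since (U3) fails, $0\neq c_2\in H^0(L^{-2}K)$, and
so $1-g<l\leq g-1$. The triple $\gr_L\xi$ has type B, so it is semistable and
equivalent to $\xi$. It is determined by $(L^{-1},c_2)\in\Sigma_{-l}$, and every
point of $\Sigma_{-l}$ gives a semistable triple in this way. By Lemma
\ref{lem:sigma}, each of the $2g-3$ values $1-g<l<g-1$ gives exactly one class.
For $l=g-1$ there are $2^{2g}$ such triples, one for each square root $L$ of $K$.
They are inequivalent, because a square root of $K$ is constant in connected
families.

\smallskip
Altogether the number of classes is
$$2(2^{2g}-1)+1+(2g-3)+2^{2g}=3\cdot2^{2g}+2g-4.$$
By Lemma \ref{lem:family}(ii) this proves Theorem \ref{thm:max}, and completes
the proof of Theorem \ref{thm:main}. \qed

\end{document}
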